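\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{definition}{Definition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\trho}{\tilde\rho}

\begin{document}

\title{Halving geometries via the bipartite double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Piedade and Tranchida identifies the coset geometry of the halving group of a regular hypertope with an explicit halving geometry. We give a short proof under the original hypotheses. It takes place in the bipartite double cover of the vertex--edge graph and treats the bipartite and non-bipartite cases together. The same method proves their structure theorem for the halving geometry, except for three assertions that we show to be false. In particular, the halving geometry of a regular hypertope need not be residually connected, and we determine exactly when it is.
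\end{abstract}

\maketitle

\section{Introduction}

A \emph{geometry} is an incidence system in which every flag lies in a chamber. Incidence is written $*$, and $\Gamma_F$ is the residue of a flag $F$. A geometry is \emph{residually connected} if all its residues of rank at least two, including that of the empty flag, are connected. It is \emph{thin} if all its residues of rank one have two elements, and \emph{flag-transitive} if its group of (type-preserving) automorphisms is transitive on chambers. A \emph{regular hypertope} is a geometry with all three properties.

Throughout, $\Gamma$ is a residually connected geometry, finite or infinite, with types $0,\dots,n-1$, where $n\ge3$. Elements of type $0$ are \emph{vertices}, those of type $1$ are \emph{edges}, and all others are \emph{cells}. We always assume:
\begin{itemize}
\item[$(B_1)$] the vertices and edges form a simple graph $X$;
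\item[$(B_2)$] an edge is incident with a cell if and only if both its ends are.
\end{itemize}
For a flag $F$ of cells, let $X_F$ be the subgraph of $X$ induced on the vertices incident with $F$. Write $X_x$ for $X_{\{x\}}$.

\subsection*{Previous results}
Halving is a classical operation on regular polyhedra of type $\{4,q\}$ \cite[Section 7B]{MS}. Montero and Weiss \cite{MW} showed that it turns any regular polytope whose face poset is a lattice into a regular hypertope. Lef\`evre-Percsy, Percsy and Leemans \cite{LPL} constructed a geometry $\mathcal{BP}(\Gamma)$ when $X$ is bipartite. Piedade and Tranchida \cite{PT}, refining another construction of \cite{LPL}, constructed a geometry $\mathcal P(\Gamma)$ when $X$ is not bipartite. Their \emph{halving geometry} $H(\Gamma)$ is whichever of the two applies. Both are recalled in Section~\ref{s:con}.

The paper \cite{PT} states a structure theorem for $\mathcal P(\Gamma)$ (Theorems 1 and 3.18 there) and deduces what it calls its main theorem (Theorem 2, restated as Theorem 4.4). I know of no other proof of either. All references to \cite{PT}, including the corrections, concern the arXiv version.

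\subsection*{Statements}
The following condition does not appear in \cite{PT}. It is \emph{not} a standing assumption.
\begin{itemize}
\item[$(B_3)$] If $F$ is a nonempty flag of cells and $X_F$ is bipartite, then $X_x$ is bipartite for some $x\in F$.
\end{itemize}
It holds if $X$ is bipartite, and also if no residue of type $\{0,1\}$ is a bipartite graph. It holds in rank three and for all abstract polytopes, because there $X_F=X_x$ for the element $x\in F$ of least type.

\begin{theorem}[Structure theorem]\label{A}
Let $\Delta=H(\Gamma)$.
\begin{enumerate}
\item[(a)] $\Delta$ is a geometry, and it is thin if and only if $\Gamma$ is. For $j,k\ge2$, its residues of types $\{0,j\}$ and $\{1,j\}$ are isomorphic to residues of $\Gamma$ of type $\{1,j\}$, and its residues of type $\{j,k\}$ are isomorphic to residues of $\Gamma$ of type $\{j,k\}$.
\item[(b)] $\Delta$ is residually connected if and only if $(B_3)$ holds. In that case each of its residues of type $\{0,1\}$ is a component of the bipartite double cover of a residue of $\Gamma$ of type $\{0,1\}$. Thus $\Delta$ has the diagram stated in \cite[Theorem 1]{PT}.
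\item[(c)] Let $K\le\Aut(\Gamma)$ be chamber-transitive. Let $K^+$ be the subgroup preserving each side of $X$ if $X$ is bipartite, and $K^+=K$ otherwise. Then $K^+$ acts faithfully and chamber-transitively on $\Delta$.
\item[(d)] Suppose that $\Gamma$ also satisfies $(B_1)$ and $(B_2)$ with types $k,l\ge2$ in place of $0,1$. Then $\Delta$ does so if and only if every $l$-element $y$ with $X_y$ bipartite is incident with some $k$-element $x$ with $X_x$ bipartite.
\end{enumerate}
\end{theorem}

Now suppose that $\Gamma$ is a regular hypertope with a base chamber, and let $G=\Aut(\Gamma)$. The \emph{standard generator} $\rho_i$ is the automorphism that changes only the $i$-element of the base chamber. Put
\[
\trho_0=\rho_0\rho_1\rho_0,\qquad \trho_i=\rho_i\quad(i\ge1),\qquad H_J=\langle\trho_i: i\notin J\rangle .
\]
The \emph{halving group} is $H=H_\emptyset$, and we write $H_i=H_{\{i\}}$. In the coset geometry $(H,(H_i)_i)$, the $i$-elements are the cosets of $H_i$, and two elements are incident when they meet. We use left cosets; inversion turns them into right cosets.

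\begin{theorem}[The main theorem of \cite{PT}]\label{B}
For every regular hypertope $\Gamma$ satisfying $(B_1)$ and $(B_2)$, the coset geometry $(H,(H_i)_i)$ is isomorphic to $H(\Gamma)$.
\end{theorem}

\begin{corollary}\label{C}
For such $\Gamma$ the following are equivalent: \textup{(i)} $(B_3)$ holds; \textup{(ii)} $H(\Gamma)$ is a regular hypertope; \textup{(iii)} $H$ is a C-group, that is, $H_J\cap H_{J'}=H_{J\cup J'}$ for all $J,J'$.
\end{corollary}

\subsection*{What is new}
The first contribution is a simpler proof. The argument of \cite{PT} handles two constructions separately and imports the bipartite case from \cite{LPL}. It uses a four-case extension of flags, four lemmas on residues, residual connectedness of $H(\Gamma)$, and a parity analysis of the relators of $G$. We use one construction and three short lemmas. Theorem~\ref{B} needs only parts (a) and (c) of Theorem~\ref{A}, and no result of \cite{PT} or \cite{LPL} is assumed.

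The second contribution is a correction. Theorem~\ref{B} is exactly the statement in \cite{PT}. The structure theorem, however, cannot be proved as printed there, because the following three of its assertions are false (Section~\ref{s:ex}).
\begin{enumerate}
\item $\mathcal P(\Gamma)$ is always residually connected, with the stated residues of type $\{0,1\}$.
\item If $\mathcal P(\Gamma)$ is flag-transitive, then so is $\Gamma$.
\item Part (d) holds with the condition imposed on \emph{both} $k$-elements incident with $y$.
\end{enumerate}
Theorem~\ref{A} contains all the other assertions and replaces (1) and (3) by exact criteria. The proof of the main theorem in \cite{PT} relies on (1), so our proof also closes a gap.

\subsection*{Facts used}
We quote only two basic facts.
\begin{itemize}
\item[(S1)] In a residually connected geometry of finite rank, the elements of any two given types induce a connected subgraph of the incidence graph \cite[Lemma 1.6.3]{BC}.
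\item[(S2)] In a regular hypertope, the stabiliser of the subflag of type $J$ of the base chamber is $\langle\rho_i:i\notin J\rangle$. In particular, chamber stabilisers are trivial. See \cite{FLW} or \cite[Section 2]{MW}.
\end{itemize}
By $(B_2)$, the graph $X_F$ consists of the vertices and edges of $\Gamma_F$. Hence \emph{$X_F$ has an edge and, by \textup{(S1)}, is connected}.

\section{The construction}\label{s:con}

The \emph{bipartite double cover} $\tY$ of a graph $Y$ has two vertices $(v,0)$ and $(v,1)$, the \emph{lifts} of $v$, for each vertex $v$ of $Y$. It joins $(v,0)$ to $(w,1)$ whenever $v$ and $w$ are adjacent. Suppose that $Y$ is connected. Lifting walks shows that:
\begin{itemize}
\item every component of $\tY$ contains a lift of every vertex of $Y$;
\item if $Y$ is not bipartite, then $\tY$ is connected;
\item if $Y$ is bipartite, then $\tY$ has two components, each with exactly one lift of every vertex.
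\end{itemize}
The components of $\tY$ are the ``partitioned neighborhood geometries'' of \cite{PT}. The link between neighbourhood geometries and double covers is known in rank two; see \cite{GP}. We identify induced subgraphs with their vertex sets, and write $\tX_F\subseteq\tX$ for the double cover of $X_F$.

\begin{definition}
Fix a component $D$ of $\tX$. The incidence system $\Delta$ has two kinds of elements.
\begin{itemize}
\item A \emph{point} is a vertex $(v,i)$ of $D$. It has type $i$.
\item A \emph{sheet} over a cell $x$ is a pair $(x,C)$, where $C\subseteq D$ is a component of $\tX_x$. It has the type of $x$, and it \emph{contains} the points of $C$.
\end{itemize}
Two points are incident if they are adjacent. A point is incident with the sheets containing it. Sheets $(x,C)$ and $(y,C')$ are incident if $x*y$ and $C\cap C'\neq\emptyset$.
\end{definition}

This is the halving geometry $H(\Gamma)$, as we now check.

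If $X$ is bipartite, then $D$ is a copy of $X$. There is one sheet over each cell, and sheets over incident cells meet. So $\Delta$ arises from $\Gamma$ by taking the two sides of $X$ as the elements of types $0$ and $1$, with adjacency as incidence. This is the definition of $\mathcal{BP}(\Gamma)$.

If $X$ is not bipartite, then $D=\tX$. The components of $\tX_x$ are the sets $(P\times\{0\})\cup(\bar P\times\{1\})$. Here $P,\bar P$ are the two sides of $X_x$, in either order, if $X_x$ is bipartite, and both are its whole vertex set otherwise. If sheets over incident cells $x,y$ meet, they share a component of $\tX_{\{x,y\}}$, and hence a point of type $0$. So they meet exactly when their sets $P$ meet. Writing $(x,P)$ for $(x,C)$ gives the definition of $\mathcal P(\Gamma)$ in \cite[Construction 3.6]{PT}.

\section{Proof of Theorem \ref{A}}

The first lemma is the counterpart of \cite[Lemma 3.9]{PT}.

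\begin{lemma}\label{local}
The residue in $\Delta$ of a point $a=(v,i)$ is isomorphic to $\Gamma_v$, with type $1-i$ corresponding to type $1$.
\end{lemma}

\begin{proof}
Send each neighbour $(w,1-i)$ of $a$ to the edge $vw$, and each sheet $(x,C)$ containing $a$ to $x$. This is a bijection onto $\Gamma_v$, since $X$ is simple and exactly one sheet over each cell $x*v$ contains $a$. Two sheets containing $a$ already meet, so they are incident exactly when their cells are. A neighbour $(w,1-i)$ of $a$ lies in $C$ exactly when $w*x$. By $(B_2)$, this means $vw*x$.
\end{proof}

For a flag $\Phi$ of sheets, let $D_\Phi$ be the set of points contained in every sheet of $\Phi$. Thus $D_\emptyset=D$.

\begin{lemma}\label{meet}
Let $\Phi$ be a flag of sheets over the flag $F$ of cells. Then $D_\Phi$ is a nonempty union of components of $\tX_F$. In particular, it contains a lift of every vertex of $X_F$.
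\end{lemma}

\begin{proof}
We have $D_\Phi\subseteq\tX_F$. A component of $\tX_F$ that meets $D$, or a sheet of $\Phi$, is contained in it. So $D_\Phi$ is a union of components. If $|\Phi|\le2$ it is nonempty by definition, and the lemma holds.

In general, take a vertex $v$ of $X_F$. If $D_\Phi$ were empty, some sheet of $\Phi$ would miss $(v,0)$ and some sheet of $\Phi$ would miss $(v,1)$. These one or two sheets would contradict the case just proved.
\end{proof}

\begin{proof}[Proof of \textup{(a)}]
By Lemma~\ref{meet}, every flag of $\Delta$ lies in a flag containing a point. By Lemma~\ref{local}, that flag extends to a chamber. So $\Delta$ is a geometry.

Every flag of cotype $\{0,j\}$, $\{1,j\}$ or $\{j,k\}$ contains a point, so Lemma~\ref{local} gives the stated residues. Every flag of corank one also contains a point, and every vertex has a lift in $D$. Hence $\Delta$ is thin if and only if every $\Gamma_v$ is thin. This is equivalent to thinness of $\Gamma$, because a residue of $\Gamma$ of type $\{0\}$ consists of the two ends of an edge.
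\end{proof}

\begin{proof}[Proof of \textup{(b)}]
By Lemma~\ref{local}, we need only consider the residue of a flag $\Phi$ of sheets, say over $F$. Its points form the graph $D_\Phi$, and each of its sheets contains one of these points, by Lemma~\ref{meet}. So $\Delta$ is residually connected if every $D_\Phi$ is connected. The converse holds by (S1).

The graph $D_\emptyset=D$ is connected. For $\Phi\ne\emptyset$, Lemma~\ref{meet} shows that $D_\Phi$ is disconnected exactly when $X_F$ is bipartite and $D_\Phi$ contains both lifts of a vertex of $X_F$. A sheet over $x\in F$ contains both lifts exactly when $X_x$ is not bipartite. So $D_\Phi$ is disconnected exactly when $F$ violates $(B_3)$. Every flag $F$ of cells occurs here: take the sheets over its cells through one point of $D\cap\tX_F$. This proves the criterion.

Finally, if $(B_3)$ holds and $\Phi$ has cotype $\{0,1\}$, then its residue $D_\Phi$ is a single component of $\tX_F$.
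\end{proof}

\begin{proof}[Proof of \textup{(c)}]
The group $K$ acts on $\tX$ by $g(v,i)=(gv,i)$. The stabiliser of $D$ is $K^+$, which therefore acts on $\Delta$. An element acting trivially on $\Delta$ fixes all vertices and cells of $\Gamma$, and hence all edges. So the action is faithful.

By Lemma~\ref{local}, a chamber $\{(v,0),(w,1),(x_2,C_2),\dots\}$ of $\Delta$ is determined by its \emph{projection} $\{v,vw,x_2,\dots\}$, which is a chamber of $\Gamma$. Given two chambers of $\Delta$, choose $g\in K$ taking the first projection to the second. Then $g$ takes a point of $D$ to a point of $D$, so $g\in K^+$. It takes the first chamber to the second.
\end{proof}

\begin{proof}[Proof of \textup{(d)}]
Let $y$ be an $l$-element and let $x,x'$ be its two \emph{ends}, the $k$-elements incident with it. Condition $(B_2)$ for $k,l$ gives $X_y=X_x\cap X_{x'}$. So a sheet $(y,C)$ also has exactly two ends, namely the sheets $(x,A)$ and $(x',A')$ with $C\subseteq A\cap A'$. If $X_y$ is bipartite while $X_x$ and $X_{x'}$ are not, then there are two sheets over $y$ with the same ends, and $(B_1)$ fails.

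Suppose that this never happens. Then $C=A\cap A'$, because either $C=\tX_y$ or one of $A,A'$ contains only one lift of each vertex of $X_y$. This gives $(B_1)$, and it gives $(B_2)$ for points.

It remains to check $(B_2)$ for a sheet $(z,E)$ of type other than $k,l$. If it is incident with $(y,C)$, then it is incident with both ends. Conversely, suppose that it is incident with both ends. Then $z*y$, so we can choose a vertex $v$ of $X_{\{y,z\}}$. By Lemma~\ref{meet}, each of $C$, $A\cap E$ and $A'\cap E$ contains a lift of $v$. Two of these three lifts coincide, giving a point of $A\cap A'\cap E=C\cap E$.
\end{proof}

\section{Proof of the main theorem}

The last lemma is a standard argument about groups acting on graphs; compare \cite[I.4.1]{Se}.

\begin{lemma}\label{gen}
Let a group $K$ act on a bipartite graph, preserving each side and transitively on the edges. If $ab$ is an edge, then the stabiliser of its component is $\langle K_a,K_b\rangle$.
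\end{lemma}

\begin{proof}
The group $L=\langle K_a,K_b\rangle$ preserves the component. The stabiliser $K_a$ is transitive on the edges at $a$, and $K_b$ is transitive on those at $b$. So the $L$-orbit of $ab$ contains every edge that meets one of its members, and hence every edge of the component. If $g\in K$ preserves the component, then $g(ab)=h(ab)$ for some $h\in L$. Then $h^{-1}g\in K_a\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\{p,pq,x_2,\dots,x_{n-1}\}$ be the base chamber, and put $a=(p,0)$ and $b=(q,1)$. Take $D$ to contain the edge $ab$. (If $\tX$ has a second component, it is $\rho_0D$ and gives an isomorphic geometry.) Let $c=\{c_0,\dots,c_{n-1}\}$ be the chamber of $\Delta$ in which $c_0=a$, $c_1=b$, and $c_j$ is the sheet over $x_j$ containing $ab$.

Let $J\subseteq\{2,\dots,n-1\}$, let $F=\{x_j:j\in J\}$, and let $K$ be the stabiliser of $F$ in $G$. By flag-transitivity, $K$ is transitive on the ordered pairs of adjacent vertices of $X_F$, that is, on the edges of $\tX_F$. By (S2), the stabiliser of the flag $F\cup\{p,pq\}$ is $R=\langle\rho_j:j\ge2,\ j\notin J\rangle$. By $(B_1)$, we have $R=K_p\cap K_q$. The involution $\rho_0\in K$ interchanges $p$ and $q$, so it normalises $R$. Using (S2) again,
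\[
K_a=K_p=\langle\rho_1,R\rangle,\qquad K_b=K_q=\rho_0K_p\rho_0=\langle\trho_0,R\rangle .
\]
Lemma~\ref{gen} now gives:
\begin{equation}\label{stab}
\text{$H_J$ is the stabiliser in $K$ of the component of $\tX_F$ containing $ab$.}\tag{$\dagger$}
\end{equation}

For $J=\emptyset$, this says that $H$ is the stabiliser $G^+$ of $D$. So $H$ is chamber-transitive on $\Delta$, by Theorem~\ref{A}(c). It also gives $G_a=H_0$ and $G_b=H_1$, by the formulas for $K_a$ and $K_b$. For $J=\{j\}$, it says that $H_j$ is the stabiliser of $c_j$. Thus $H_i$ is the stabiliser of $c_i$ in $H$ for every $i$.

Since $\Delta$ is a geometry, $hH_i\mapsto hc_i$ is therefore a type-preserving bijection onto $\Delta$. Two elements $hc_i$ and $h'c_j$ are incident exactly when they lie in a common chamber $gc$ with $g\in H$. This happens exactly when some $g$ lies in $hH_i\cap h'H_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
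Theorem~\ref{A} shows that (i) implies (ii).

Assume (ii). The element $\trho_i$ acts nontrivially on $\Delta$ and fixes $c_j$ for all $j\ne i$, so it is the $i$th standard generator of $\Delta$. By (S2), $H_J$ is the stabiliser of $\{c_j:j\in J\}$ for every set $J$ of types. This gives (iii).

Assume (iii). By flag-transitivity, it suffices to check $(B_3)$ for $F=\{x_j:j\in J\}$. The element $\rho_0$ fixes $F$ and sends $a$ to $(q,0)$, while $b=(q,1)$. So \eqref{stab} shows that $\rho_0\in H_J$ if and only if $X_F$ is not bipartite. Now $H_J=\bigcap_{j\in J}H_j$ gives (i).
\end{proof}

\section{Counterexamples}\label{s:ex}

These examples refute assertions (1)--(3) of the introduction. They are not used in the proofs above. The symbol $\square$ denotes the Cartesian product of graphs.

\begin{example}[A regular hypertope whose halving geometry is not residually connected]
Let $O$ be the graph of the octahedron, and colour its faces alternately black and white. A black face and a white face either share an edge or are disjoint. Let $X=O\,\square\,O$. The cells of type $2$ are the products of two black faces, and the cells of type $3$ are the products of two white faces. A vertex or edge is incident with the cells containing it. A black cell and a white cell are incident if they meet, in which case they meet in a square, the product of two edges. Conditions $(B_1)$ and $(B_2)$ hold by definition.

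We check that this system $\Gamma$ is a regular hypertope. The residue of a cell is $K_3\,\square\,K_3$ with its nine squares, the $3\times3$ grid on the torus. The residue of an edge has two elements of each remaining type, and any two of different types are incident. Both are thin, residually connected geometries. Every flag with at least two elements contains an edge or a cell, and every vertex lies on an edge. So $\Gamma$ is a thin geometry.

Only the connectedness of $\Gamma$ and of its vertex residues remains to be checked for residual connectedness. The first follows from that of $X$. At a vertex, every edge lies in a cell and every black cell is incident with every white cell, which gives the second.

The colour-preserving group of $O$ is $S_4$. It is transitive on the black faces, and the stabiliser of a black face $B$ induces $S_3$ on $B$. So $S_4\wr C_2$ is transitive on the black cells. The stabiliser $S_3\wr C_2$ of $B\times B$ is transitive on the $72$ chambers of its grid. Hence $\Gamma$ is a regular hypertope, with $16\cdot72=1152$ chambers.

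Every cell contains a triangle, so $X$ is not bipartite and there is one sheet over each cell. The residue in $\mathcal P(\Gamma)$ of two incident sheets is therefore the whole double cover of a square. This is a pair of disjoint $4$-cycles. So $\mathcal P(\Gamma)$ is not residually connected, and by Corollary~\ref{C} the halving group is not a C-group.

The step that fails in \cite{PT} is in the proof of Lemma 3.12. It infers that $X_F$ is not bipartite from the fact that the sets $P$ attached to the cells of $F$ intersect in the whole vertex set of $X_F$.
\end{example}

\begin{example}[Flag-transitivity does not pass from $\mathcal P(\Gamma)$ to $\Gamma$]
We use the known fact that a double cover can have extra symmetry; compare \cite{IP}. Let $X=K_4\,\square\,K_2$. Form $\Gamma$, of rank three, by adding two cells incident with all vertices and edges. It satisfies our standing assumptions, and $X$ is not bipartite. Some edges of $X$ lie in triangles and others do not, so $\Gamma$ is not flag-transitive.

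The graph $X$ is the Cayley graph of $\mathbb F_2^3$ with generators $s=e_1,\,e_2,\,e_1+e_2,\,e_3$. The four vectors $(s,1)$ form a basis of $\mathbb F_2^4$, so $\tX$ is the $4$-cube. Its side-preserving automorphisms are transitive on its edges. The geometry $\mathcal P(\Gamma)$ consists of this cube and two sheets containing every point, so it is flag-transitive.

No other construction could satisfy \cite[Theorem 1]{PT} for this $\Gamma$. The required diagram has the $4$-cube as its residue of type $\{0,1\}$, and complete bipartite graphs as its other residues of rank two. In a residually connected geometry with this diagram, a $2$-element incident with an element of type $0$ or $1$ is incident with all its neighbours of those types. By (S1), it is then incident with all elements of types $0$ and $1$. These elements therefore form the $4$-cube, and the geometry is flag-transitive.
\end{example}

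\begin{example}[One bipartite end suffices in Theorem \ref{A}(d)]
Let $\Gamma$ be the geometry of proper faces of the four-dimensional pyramid over a cube. It satisfies $(B_1)$ and $(B_2)$ both for $0,1$ and for $(k,l)=(3,2)$, and $X$ is not bipartite. The $2$-faces with bipartite graphs are the six squares. Each lies in the cube, whose graph is bipartite, so $\mathcal P(\Gamma)$ satisfies $(B_1)$ and $(B_2)$ for $(3,2)$. Each also lies in a square pyramid, whose graph is not bipartite. So the condition in \cite[Theorem 3.18]{PT} is not necessary.
\end{example}

\end{document}
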